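\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\GG}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathcal E}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
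\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sandpile groups of supersingular isogeny graphs at every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $J_{p,q}$ be the sandpile group of the supersingular $q$-isogeny graph in a fixed characteristic $p\equiv1\pmod{12}$. Munier and Shnidman found the distribution of its $\ell$-Sylow subgroup as $q\to\infty$, provided that $\ell$ is prime to $6$, to the number of vertices, and to the discriminant of the Hecke algebra. We remove all three hypotheses. For $\ell\ge5$ the answer is an explicit random matrix model. For $\ell=2,3$ it is a model built from one finite Galois representation of explicit level. For $p>37$ we determine exactly when the original formula remains true. It always fails at $\ell=2$, where for half of all $q$ the rank is bounded below in terms of the class number of $\Q(\sqrt{-p})$.
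\end{abstract}

\maketitle

\section{Introduction}

The sandpile group, or Jacobian, of a finite connected graph is the torsion subgroup of the cokernel of its Laplacian. For several models of random graphs, its Sylow subgroups obey a law of Cohen--Lenstra type \cite{Wood,Meszaros}. Munier and Shnidman \cite{MS} discovered that supersingular isogeny graphs obey a different law, which comes from the Galois representations of the modular curve $X_0(p)$.

Fix a prime $p\equiv1\pmod{12}$. Up to isomorphism there are $n=(p-1)/12$ supersingular elliptic curves over $\overline\F_p$, and we call this set $X_p$. Let $\Div=\Z[X_p]$, and let $M\subset\Div$ be the subgroup of degree zero. For a prime $q\ne p$, the $q$-isogeny graph has adjacency operator $T_q\colon E\mapsto\sum_C E/C$, where $C$ runs over the subgroups of order $q$. Its Laplacian is $L_q=q+1-T_q$, and its Jacobian is $J_{p,q}=M/L_q\Div$.

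The main theorem of \cite{MS} gives the distribution of $J_{p,q}[\ell^\infty]$ as $q\to\infty$, for $\ell$ outside a finite set depending on $p$. The question of the excluded primes is raised in \cite[\S1.3]{MS}. In this paper we treat every prime $\ell$.

\subsection{Results}
Let $T_p$ be the involution $E\mapsto E^{(p)}$, and let $\T\subset\End(M)$ be the Hecke algebra generated by $T_p$ and the $T_q$.\footnote{By Sturm's bound the generator $T_p$ is redundant, so this is the ring $\T$ of \cite{MS}.} Put $\T_\ell=\T\otimes\Z_\ell$, $M_\ell=M\otimes\Z_\ell$, and
\[\GG_\ell=\{g\in\GL_2(\T_\ell):\det g\in\Z_\ell^\times\}.\]
We write $\PP$ for the natural density of a set of primes $q$, and $\mu$ for Haar probability measure. Then \cite[Thm.\ 1]{MS} says that if $\ell\nmid6n\Disc(\T)$, every finite $\T_\ell$-module $G$ satisfies
\begin{equation}\label{eq:MS}
\PP(J_{p,q}[\ell^\infty]\simeq G)=\mu\bigl(g\in\GG_\ell:\T_\ell/\det(g-1)\T_\ell\simeq G\bigr).
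\end{equation}

In general both the function $\det(g-1)$ and the group $\GG_\ell$ must be changed. Let $I\subset\T$ be the Eisenstein ideal, generated by $T_p-1$ and the $L_q$. Mazur \cite{Mazur} proved that $\T/I\simeq\Z/n\Z$. Hence
\[\T_\ell=A\times\E,\]
where $IA=A$, and where $\E$ is zero if $\ell\nmid n$ and is the completion at $(\ell,I)$ if $\ell\mid n$. In the second case, choose an odd prime $q_0\ne p,\ell$ which is not an $\ell$-th power modulo $p$ and has $\ell\nmid(q_0-1)/2$. Then $\eta=(1,L_{q_0})$ generates $I\T_\ell$. If $\ell\nmid n$, put $\eta=1$. The function we need is
\[\xi(g)=\det(g-1)/\eta.\]

Let $\rho_\ell\colon G_\Q\to\GG_\ell$ be the representation attached to $J_0(p)$. Its determinant is the cyclotomic character $\chi$. Given an ideal $\fc\subset\T_\ell$ of finite index, call $g\in\GG_\ell$ \emph{$\fc$-admissible} if some $\sigma\in G_\Q$ has $\rho_\ell(\sigma)\equiv g\pmod\fc$ and $\chi(\sigma)=\det g$. This notion depends only on the finite representation $\rho_\ell\bmod\fc$. We define $\HH_\ell\subset\GG_\ell$ as follows.

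\begin{itemize}[leftmargin=2em]
\item For $\ell\ge5$, let $\HH_\ell=\{g\in\GG_\ell: g\equiv\diag(1,\det g)\pmod I\}$.

\item For $\ell=3$, let $A^\pm\subset A$ be the $\Z_3$-span of the $T_q$ with $q\ne p$ and $q\equiv\pm1\pmod 3$. Inside $\E$, put $\E^+=\Z_3[\eta^2]+3\E$ and $\E^-=\eta\E^++3\E$. Let $\HH_3$ consist of the $\rad(\T_3)I$-admissible elements $g=(g_A,g_\E)$ with two properties. First, $g_A\in\Mat_2(A^\pm)$ when $\det g\equiv\pm1\pmod3$. Second, $g_\E=\mat abcd\diag(1,\det g)$ with
\begin{equation}\label{eq:three}
a-d\in\eta\E^+,\qquad b-c\in\eta\E^+,\qquad b+c\in\eta\E^-.
\end{equation}

\item For $\ell=2$, let $R\subset\T_2$ be the $\Z_2$-algebra generated by the $T_q^2$ with $q\ne2,p$. It has finite index. Let $\ff$ be its conductor, the largest ideal of $\T_2$ contained in $R$. Let $\HH_2$ consist of the $2^6I^8\ff$-admissible elements.
\end{itemize}

\begin{theorem}\label{thm:main}
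Let $\ell$ be any prime. In a suitable basis the image of $\rho_\ell$ is $\HH_\ell$, and every finite $\T_\ell$-module $G$ satisfies
\[\PP(J_{p,q}[\ell^\infty]\simeq G)=\mu\bigl(g\in\HH_\ell: M_\ell/\xi(g)M_\ell\simeq G\bigr).\]
Here $M_\ell\simeq\T_\ell$ if $\ell$ is odd. The groups $J_{p,q}[\ell^\infty]$, for any finite set of primes $\ell\ne p$, are independent.
\end{theorem}

The level used at $2$ is optimal up to bounded powers of $2$ and $I$: if the $\fc$-admissible elements all lie in the image, then $8I^2\fc\subset\ff$ (Proposition \ref{prop:two}).

For $\ell\ge5$ the probabilities can be evaluated, even though $\T_\ell$ may be ramified or singular. The next result extends \cite[Thm.\ 2]{MS}. Proposition \ref{prop:local} also covers $q\equiv1\pmod\ell$.

\begin{theorem}\label{thm:explicit}
Let $\ell\ge5$, and let $G=\T_\ell/\fa$ for a principal ideal $\fa$ of finite index. Put $\epsilon=1$ if $\ell\mid n$ and $\epsilon=0$ otherwise. Among the primes $q\not\equiv1\pmod\ell$,
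\[\PP(J_{p,q}[\ell^\infty]\simeq G)=\frac{(1-\ell^{-1})^\epsilon}{\#G}\prod_\m\left(1-\frac1{\#(A/\m)-1}\right),\]
where $\m$ runs over the maximal ideals of $A$ with $G_\m=0$. No other modules occur.
\end{theorem}

Thus the bias found in \cite{MS} disappears on the Eisenstein component. For these $q$, that component follows the naive Cohen--Lenstra law exactly.

We can also say precisely how far the original formula extends.

\begin{theorem}\label{thm:range}
Let $p>37$. Then \eqref{eq:MS} holds for all $G$ if and only if either
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ell\ge5$ and $\ell\nmid n$, or
\item $\ell=3\nmid n$, and $G_\Q$ and $\GG_3$ have the same image in $\GL_2(\T_3/\rad\T_3)$.
\end{enumerate}
\end{theorem}

So the hypothesis on $\Disc(\T)$ is unnecessary, while those on $2$ and $n$ are necessary. The failure at $2$ is visible in the graph itself.

\begin{theorem}\label{thm:rank}
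Let $h$ be the class number of $\Q(\sqrt{-p})$. If $q$ is an odd prime inert in this field, then $\dim_{\F_2}J_{p,q}/2J_{p,q}\ge h/2-1$.
\end{theorem}

\subsection{Proofs}
As in \cite{MS}, the Eichler--Shimura relation and Chebotarev's theorem reduce the problem to finding the image of $\rho_\ell$. For $\ell\nmid6n\Disc(\T)$ this image was found by Ribet \cite{Ribet97}. Our main tool at the other primes is the transvection supplied by inertia at $p$.

On the factor $A$, for odd $\ell$, we follow Ribet's analysis of the residual image and then use a lifting argument that goes back to Boston \cite{Boston}. For a single local factor with large residual image, such lifting results are known apart from some small residue fields; see \cite{Manoharmayum,Amoros,AB}, and \cite{Bellaiche} for a general theory. The transvection deals with the small fields. At $\ell=3$ we must also allow for inner twists and for entanglement between different factors.

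On the factor $\E$ we start from Mazur's results. The first-order shape of the representation there is known from \cite{CE,WWE}, and we obtain the rest of the image from commutators.

These arguments break down at $2$, since $\fsl_2$ is not perfect in characteristic $2$. There we study the lattice spanned by the logarithms of the transvections. An alternating-form identity, familiar from work of Razmyslov on trace rings, produces a large $R$-submodule of this lattice. The principle that an adjoint trace ring such as $R$ governs the image is due to Pink; see \cite{CLM}. What we add is a bound with absolute exponents.

\subsection{Remarks and further directions}
For $\ell=2,3$ we do not obtain a closed formula in terms of the ring $\T$ alone. Theorem \ref{thm:main} takes as input a finite representation, which has to be computed for each $p$. We also do not prove the cyclicity conjecture of \cite{MS}, which needs estimates uniform in $\ell$.

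Munier and Shnidman ask what happens when $q$ is fixed and $p\to\infty$. Theorem \ref{thm:rank} shows that for $\ell=2$ and odd $q$ there is no limiting probability distribution on finite groups. Indeed, $h\to\infty$, and $q$ is inert for half of the primes $p\equiv1\pmod{12}$, or for all of them if $q=3$. Related effects of a graph involution appear in \cite{Berget}, and the corresponding dihedral eigensystems are studied in \cite{KM}. For odd $\ell$ the question remains open.

\section{Jacobians of supersingular isogeny graphs}

Let $V_\ell$ be the Tate module of $J_0(p)$, and let $\tilde\T\subset\End(\Div)$ be generated by $T_p$ and the $T_q$. The ring $\T$ is reduced, and is the Hecke algebra of $S_2(\Gamma_0(p))$. A maximal ideal $\m$ is \emph{Eisenstein} if it contains $I$. A subscript $\m$ denotes completion. We use the following known facts, where $\m$ lies over $\ell$.

\begin{enumerate}[label=(F\arabic*),leftmargin=3em]
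\item\label{F1} If $\ell$ is odd or $\m$ is Eisenstein, then $V_\m$ is free of rank two over $\T_\m$ \cite[II.15--16]{Mazur}, and $\Div_\m$ is free of rank one over $\tilde\T_\m$ \cite[Thm.\ 0.5]{Emerton}.

\item\label{F2} If $\m$ is not Eisenstein, the residual representation $\bar\rho_\m$ is absolutely irreducible \cite[II.14]{Mazur}. By \ref{F1}, and by \cite{Carayol} at the remaining $\m\mid2$, the representation $V_\ell\otimes\Q$ has a model $\rho_\ell\colon G_\Q\to\GL_2(\T_\ell)$. It is unramified at $q\ne p,\ell$, where $\Frob_q$ has trace $T_q$ and determinant $q$.

\item\label{F3} Suppose $\ell\mid n$. For $\sigma\in G_\Q$, the element $\det(\rho_\ell(\sigma)-1)$ generates $I\E$ if and only if $(\chi(\sigma)-1)/2$ is a unit and $\sigma$ acts nontrivially on the degree $\ell$ subfield of $\Q(\mu_p)$. This is \cite[II.18.10]{Mazur} combined with Chebotarev's theorem. If $\ell$ is odd, the representation on $V_\ell/IV_\ell$ is $1\oplus\chi$ \cite[II.16]{Mazur}.

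\item\label{F4} Suppose $\ell\ne2,p$. If $T_\ell\notin\m$, for instance if $\m$ is Eisenstein, then $J_0(p)[\m^\infty]$ is an ordinary $\ell$-divisible group, and inertia at $\ell$ has eigenvalues $1$ and $\chi$. If $T_\ell\in\m$, then inertia acts on $\bar\rho_\m$ through the two fundamental characters of level two \cite[Thm.\ 3.1]{DDT}.

\item\label{F5} Over $\Q_p^{\rm ur}$, the variety $J_0(p)$ is the quotient of the torus with character group $M$ by a period lattice isomorphic to $M$. This gives an exact sequence
\[0\to\Hom(M,\Z_\ell(1))\to V_\ell\to M_\ell\to0,\]
and Frobenius acts on $M_\ell$ as $T_p$. The valuations of the periods define the monodromy map $M\to\Hom(M,\Z)$, whose cokernel is killed by $I$ \cite[\S3]{Ribet90}, \cite[Appendix]{Mazur}.
\end{enumerate}

\begin{lemma}\label{lem:module}
We have $J_{p,q}[\ell^\infty]\simeq M_\ell/(L_q/\eta)M_\ell$. If $\ell$ is odd, then $M_\ell\simeq\T_\ell$.
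\end{lemma}
\begin{proof}
If $\m$ is not Eisenstein, then $\Div_\m=M_\m$ and both claims are immediate from \ref{F1}. If $\m$ is Eisenstein, identify $\Div_\m$ with $\tilde\T_\m$. Then $M_\m$ is the kernel of the degree character $\tilde\T_\m\to\Z_\ell$. Since $\tilde\T_\m\subset\Z_\ell\times\E$, this kernel maps isomorphically onto $I\E=\eta\E$. The submodule $L_q\Div_\m$ maps onto $L_q\E$. Finally, $\eta$ is not a zero divisor, because $\T/I$ is finite.
\end{proof}

\begin{lemma}\label{lem:kummer}
Let $\ell$ be odd, let $F$ be the completion of $\Q_\ell^{\rm ur}$, and let $F_\infty$ be obtained by adjoining all $\ell$-power roots of all units of $F$. If $d\in F^\times$ has an $\ell$-th root in $F_\infty$, then $\ell\mid v(d)$. In particular, this holds if an $\ell$-th root of $d$ lies in the field cut out by an ordinary $\ell$-divisible group over $\Z_\ell$.
\end{lemma}
\begin{proof}
By Kummer theory there are $k\ge1$ and a unit $u\in F$ such that $ud^{\ell^{k-1}}$ is an $\ell^k$-th power in $F(\mu_{\ell^k})$. Since $H^1((\Z/\ell^k)^\times,\mu_{\ell^k})=0$, it is an $\ell^k$-th power in $F$. Hence $\ell\mid v(d)$. Over the integers of $F$, an ordinary group is an extension of $(\Q_\ell/\Z_\ell)^r$ by $\mu_{\ell^\infty}^s$. Such extensions are classified by units, so their points are defined over $F_\infty$.
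\end{proof}

From now on, $H$ is the image of $\rho_\ell$ and $\Gamma=H\cap\SL_2(\T_\ell)$. Subscripts $A$ and $\E$ denote their projections. We write $\SL_2(S,\fa)$ for the kernel of $\SL_2(S)\to\SL_2(S/\fa)$.

\begin{lemma}\label{lem:tau}
There is an element $\tau$ of inertia at $p$ such that $\rho_\ell(\tau)=1+N$, with $\tr N=\det N=0$, and such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N$ is nonzero modulo every maximal ideal of $A$;
\item the ideal generated by the elements $\tr(Ng)$, for $g\in H$, contains $I\T_\ell$.
\end{enumerate}
If $\ell\ne p$, then $\tau$ generates the pro-$\ell$ quotient of inertia at $p$, and inertia acts through this quotient.
\end{lemma}
\begin{proof}
Choose $\tau$ to fix all $\ell$-power roots of units of $\Q_p^{\rm ur}$ and to move $p^{1/\ell}$. For $\ell=p$ this is possible by Lemma \ref{lem:kummer}. By \ref{F5}, $\tau-1$ acts on $V_\ell$ as a unit times the composite
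\[V_\ell\to M_\ell\to\Hom(M,\Z_\ell(1))\to V_\ell,\]
whose middle arrow is monodromy. So $N^2=0$, and $\tr N=\det N=0$ because $\T_\ell$ is reduced. The last assertion also follows from \ref{F5}.

Let $\m$ be non-Eisenstein. For odd $\ell$, the cokernel of $N$ on $V_\m$ is the cyclic module $M_\m$, so $N\not\equiv0\pmod\m$. For $\ell=2$, the vanishing of $N$ modulo $\m$ would make $\bar\rho_\m$ unramified outside $2$, and hence reducible by Tate's theorem \cite{Tate}. This proves (a). Since $H$ spans $\Mat_2(\T/\m)$, it also proves (b) at $\m$.

At the Eisenstein ideal, let $c$ be a complex conjugation. It fixes the degree $\ell$ subfield of $\Q(\mu_p)$. By \ref{F3}, the element $\det(\rho_\ell(\tau c)-1)=-\tr(N\rho_\ell(c))$ generates $I\E$.
\end{proof}

\begin{lemma}\label{lem:traces}
If $\ell$ is odd, the traces of $H_A$ generate $A$ as a $\Z_\ell$-algebra.
\end{lemma}
\begin{proof}
Let $A'$ be the algebra they generate. The Hecke operators of index prime to $\ell$ generate $\T_\ell$ \cite[Lemma 4.1]{DDT}, so it suffices to show that $T_p\in A'$. If $\phi$ is a Frobenius at $p$, then $N\rho_\ell(\phi)=T_pN$ by \ref{F5}. Hence $T_p\tr(Ng)\in A'$ for all $g\in H_A$. The elements $\tr(Ng)\in A'$ generate the unit ideal of $A$. They therefore generate the unit ideal of $A'$, over which $A$ is finite.
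\end{proof}

\section{Proof of Theorem \ref{thm:main}}

By Lemma \ref{lem:module}, $J_{p,q}[\ell^\infty]\simeq M_\ell/\xi(\rho_\ell(\Frob_q))M_\ell$ for $q\ne p,\ell$. If $\ell^k$ kills $G$, then by Nakayama's lemma the condition $M_\ell/xM_\ell\simeq G$ depends only on $x$ modulo $\ell^{k+1}$. It thus defines an open and closed union of conjugacy classes in $H$. Chebotarev's theorem now gives the formula of Theorem \ref{thm:main}, with $H$ in place of $\HH_\ell$.

For $\ell\ne p$, Minkowski's theorem shows that $H$ is generated by the inertia groups at $\ell$ and the $\ell$-Sylow subgroups of the inertia groups at $p$. These groups are killed by $\rho_{\ell'}$ for every $\ell'\ne\ell,p$. So the joint image for several primes $\ell\ne p$ is the product of the images, which gives independence. It remains to prove that $H=\HH_\ell$.

\subsection{The non-Eisenstein factor}
Let $\ell$ be odd and $A\ne0$. Let $B\subset A$ be the $\Z_\ell$-algebra generated by the traces of $\Gamma_A$, and let $\fr=\rad B$.

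\begin{proposition}\label{prop:descent}
In a suitable basis, $N=\mat0100$ on $A$ and $B[\Gamma_A]=\Mat_2(B)$. There is $\theta\in A^\times$, with $\theta^2\in B$, such that $g\in H_A$ lies in $\GL_2(B)$ if $\det g$ is a square in $\Z_\ell^\times$, and in $\theta\GL_2(B)$ otherwise. Moreover $A=B+\theta B$. If $\ell=3$, then $A^+=B$ and $A^-=\theta B$. If $\ell\ge5$, then $A=B$.
\end{proposition}
\begin{proof}
Work over one local factor of $B$, and choose a maximal ideal $\m$ of $A$ above it. By irreducibility, some $H_A$-conjugate $N'$ of $N$ has a different kernel modulo $\m$. Then $\tr(NN')$ is a unit of this factor of $B$. So $e_{12}=N$ and $e_{21}=N'/\tr(NN')$ generate a system of matrix units $e_{ij}$ in $B[\Gamma_A]$. In the corresponding basis, the entries $\tr(ge_{ij})$ of any $g\in\Gamma_A$ lie in $B$. Thus $B[\Gamma_A]=\Mat_2(B)$.

The group $H_A$ normalizes $\Mat_2(B)$, so $H_A\subset A^\times\GL_2(B)$ by Skolem--Noether. The resulting homomorphism $H_A\to A^\times/B^\times$ factors through $H_A/\Gamma_A=\Z_\ell^\times$, and taking determinants shows that its square is trivial. This gives $\theta$, and Lemma \ref{lem:traces} gives $A=B+\theta B$.

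For $\gamma\in\Gamma_A$ we have $\tr(g)\tr(\gamma)=\tr(g\gamma)+\tr(g\gamma^{-1})$. Hence the $\Z_\ell$-span of the traces on a coset $g\Gamma_A$ is a $B$-module, and so equals $\tr(g\Mat_2(B))$. By Chebotarev's theorem, this proves the claim for $\ell=3$.

Let $\ell\ge5$, and let $\zeta$ be a root of unity of order $\ell^2-1$. Choose an element of inertia at $\ell$ on which a fundamental character of level two takes the value $\zeta$, and whose image $g\in H_A$ has finite order prime to $\ell$. Then $\det g=\zeta^{\ell+1}$ is a nonsquare. By \ref{F4} and \ref{F5}, on each local factor of $A$ the trace $t$ of $g$ equals
\[t_1=1+\zeta^{\ell+1}\qquad\text{or}\qquad t_2=\zeta+\zeta^\ell.\]
Both numbers lie in $\Z_\ell^\times$, since $\ell\ge5$. Modulo $\ell$, the discriminant $t_i^2-4\det g$ is a square for $i=1$ and a nonsquare for $i=2$, so $t_1+t_2$ is also a unit. As $t\in\theta B$, we have $t^2\in B$, and therefore
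\[t=(t^2+t_1t_2)/(t_1+t_2)\in B.\]
Since $t$ is a unit, it follows that $\theta\in B$.
\end{proof}

For a maximal ideal $\n$ of $B$, let $k_\n=B/\n$ and let $\Gamma_\n\subset\SL_2(k_\n)$ be the image of $\Gamma_A$. Let $\bar\Gamma$ be the image of $\Gamma_A$ in $\SL_2(B/\fr)$.

\begin{proposition}\label{prop:residual}
Either $\Gamma_\n=\SL_2(k_\n)$, or $k_\n=\F_9$ and $\Gamma_\n\simeq\SL_2(\F_5)$. The maps $\Gamma_A\to\Gamma_\n/\{\pm1\}$ have pairwise distinct kernels. The group $\bar\Gamma$ is the direct product of the $\Gamma_\n$ with $k_\n\ne\F_3$ and of its image in the remaining factors.
\end{proposition}
\begin{proof}
A quadratic character of $H_A$ is unramified outside $\ell$, by Lemma \ref{lem:tau}. It is therefore cyclotomic, and so is trivial on $\Gamma_A$.

The group $\Gamma_\n$ is absolutely irreducible, has order divisible by $\ell$, and has trace field $k_\n$. By Dickson's classification \cite[Ch.\ 3, \S6]{Suzuki}, either it is as stated, or its projective image is conjugate to $\PGL_2(k')$ for a finite field $k'$. The latter group is its own normalizer in $\PGL_2(\overline\F_\ell)$, so it would be the projective image of $H_A$ as well. Then $H_A$ would have a quadratic character that is nontrivial on $\Gamma_A$, which is impossible.

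Suppose that $\n$ and $\n'$ give the same kernel. The resulting isomorphism of projective images is induced by an isomorphism $k_\n\simeq k_{\n'}$ and a conjugation in $\PGL_2(\overline\F_\ell)$. For $\PSL_2(k)$ this is the usual description of its automorphisms. For $A_5$ in characteristic $3$, the two classes of embeddings are exchanged by Frobenius. We may thus embed the residue fields in $\overline\F_\ell$ and conjugate so that the two projective representations agree on $\Gamma_A$. Its image has trivial centralizer, so they agree on $H_A$. The linear representations at maximal ideals of $A$ over $\n$ and $\n'$ have the same determinant, so they differ by a quadratic character. Their traces then agree on $\Gamma_A$, which forces $\n=\n'$.

For $k_\n\ne\F_3$, the group $\Gamma_\n$ is perfect and $\Gamma_\n/\{\pm1\}$ is simple. Since the kernels are distinct, $\Gamma_A$ surjects onto the product of these simple groups, and hence onto its perfect central extension $\prod\Gamma_\n$. The remaining factors are solvable, so Goursat's lemma gives the last claim.
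\end{proof}

\begin{proposition}\label{prop:lift}
The group $\Gamma_A$ contains $\SL_2(B,\fr)$.
\end{proposition}
\begin{proof}
Since $[\fsl_2,\fsl_2]=\fsl_2$ in odd characteristic, commutators and successive approximation reduce the claim to the same statement modulo $\fr^2$. Let $K$ be the image of $\Gamma_A\cap\SL_2(B,\fr)$ in
\[\SL_2(B,\fr)/\SL_2(B,\fr^2)=\bigoplus_\n\fsl_2(k_\n)\otimes_{k_\n}\n/\n^2.\]
The adjoint module $\fsl_2(k_\n)$ is absolutely irreducible. Indeed, a nonzero submodule contains the fixed vector $e_{12}$ of $1+e_{12}$, and this is a cyclic vector for a lower triangular transvection. The adjoint traces $\tr(g)^2-1$ generate $k_\n$, by Proposition \ref{prop:residual}. So $\fsl_2(k_\n)$ is a simple $\F_\ell[\Gamma_A]$-module with endomorphism field $k_\n$. These modules have distinct kernels. It follows that $K=\bigoplus_\n\fsl_2(k_\n)\otimes W_\n$ for certain subspaces $W_\n\subset\n/\n^2$.

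Suppose that some $W_\n$ is proper. A hyperplane containing it defines a local quotient $B'$ of $B$, of length two, such that the image $\Gamma'$ of $\Gamma_A$ in $\SL_2(B')$ is a quotient of $\bar\Gamma$. The kernel of $\Gamma'\to\Gamma_\n$ is zero or $\fsl_2(k_\n)$. Every chief factor of $\bar\Gamma$ is a chief factor of some $\Gamma_{\n'}$, so the abelian ones have order at most $4$. Hence the kernel is zero.

In particular $(1+e_{12})^\ell=1$ in $\Gamma'$. So $\ell=0$ in $B'$, and $B'=k_\n[\varepsilon]/(\varepsilon^2)$. The group $\Gamma'$ now defines a class in $H^1(\Gamma_\n,\fsl_2(k_\n))$. If $\Gamma_\n=\SL_2(k_\n)$ with $k_\n\ne\F_5$, this cohomology group vanishes \cite[Lemma 2.48]{DDT}. In the other two cases, the constant matrix $1+e_{12}$ generates an $\ell$-Sylow subgroup of $\Gamma'$. The class restricts to zero there, and so is again zero. Thus all traces of $\Gamma'$ lie in $k_\n$. This is a contradiction, because they generate $B'$.
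\end{proof}

\subsection{The Eisenstein factor}
Let $\ell\mid n$ be odd, and let $\m$ be the maximal ideal of $\E$. When $\ell=3$, a superscript $+$ on $H$, $H_A$ or $H_\E$ denotes the image of $G_{\Q(\mu_3)}$.

\begin{proposition}\label{prop:eis}
In a suitable basis, $H_\E=\Gamma_\E\cdot\diag(1,\Z_\ell^\times)$. If $\ell\ge5$, then $\Gamma_\E=\SL_2(\E,\eta\E)$. If $\ell=3$, then $\Gamma_\E$ consists of the elements of $\SL_2(\E,\eta\E)$ satisfying \eqref{eq:three}, and
\begin{equation}\label{eq:KE}
K_\E:=\Gamma_\E\cap\SL_2(\E,\eta\m)=[H_\E^+,H_\E^+]\,\Gamma_\E^3.
\end{equation}
\end{proposition}
\begin{proof}
Choose $\sigma$ in inertia at $\ell$ such that $d_0=\chi(\sigma)$ topologically generates $\Z_\ell^\times$. By \ref{F4}, there is a basis in which $\sigma$ acts as $\diag(1,d_0)$. Then $H_\E$ contains $\diag(1,\Z_\ell^\times)$. By \ref{F3}, the representation is $\diag(1,\chi)$ modulo $\eta$, so $\Gamma_\E\subset\SL_2(\E,\eta\E)$.

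Let $\eta_0$ be the upper left entry of $N$. By \ref{F3}, $\det(\rho_\ell(\tau\sigma)-1)=(d_0-1)\eta_0$ generates $\eta\E$. Thus $\m=(\ell,\eta_0)$ and $\E=\Z_\ell[\eta_0]$. The off-diagonal entries of $N$ are divisible by $\eta_0$ and have product $-\eta_0^2$. After rescaling a basis vector, we may therefore assume that $N=\eta_0N_1$, where
\[N_d=\begin{pmatrix}1&-d^{-1}\\ d&-1\end{pmatrix}\qquad(d\in\Z_\ell^\times).\]
Conjugation by $\diag(1,d)$ shows that $u_d=1+\eta_0N_d$ lies in $\Gamma_\E$.

Let $\mathcal G\subset\SL_2(\Z_\ell[[U]])$ be the closed subgroup generated by the matrices $1+UN_d$. Let $\fg_j\subset\fsl_2(\Z_\ell)$ be the module of $U^j$-coefficients of those elements of $\mathcal G$ that are $1$ modulo $U^j$. Then $[\fg_1,\fg_j]\subset\fg_{j+1}$. If $\ell\ge5$, a Vandermonde determinant shows that the $N_d$ span $\fsl_2(\Z_\ell)$. So every $\fg_j$ is $\fsl_2(\Z_\ell)$, and $\mathcal G$ contains every element that is $1$ modulo $U$. Setting $U=\eta_0$ finishes this case.

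Now let $\ell=3$. The group $H_\E^+$ is pro-$3$. The $3p$-units of $\Q(\mu_3)$ modulo cubes have dimension $4$, and the class number is $1$. By Lemma \ref{lem:kummer}, $\sqrt[3]3$ is not in the field cut out by $H_\E$. Kummer theory then shows that the Frattini quotient of $H_\E^+$ has dimension at most $3$. The homomorphism
\[H_\E^+\to\F_3^3,\qquad g=\mat abcd\mapsto\left(\frac{\det g-1}3,\ \frac{a-1}{\eta_0},\ \frac b{\eta_0}\right)\bmod\m\]
sends $\diag(1,4)$, $u_1$, $u_{-1}$ to a basis. These three elements therefore generate $H_\E^+$, and $\Gamma_\E$ is exactly the image of $\mathcal G$.

To find $\mathcal G$, put $Y_1=\mat100{-1}$, $Y_2=\mat01{-1}0$ and $Y_3=\mat0110$. The bracket of any two is $\pm2$ times the third. The $N_d$ span $\fk=\langle Y_1,Y_2,3Y_3\rangle$. With $\fk'=\langle3Y_1,3Y_2,Y_3\rangle$ we have $[\fk,\fk]=\fk'$ and $[\fk,\fk']=\fk$. So $\fg_j$ contains $\fk$ for odd $j$ and $\fk'$ for even $j$. On the other hand, the generators of $\mathcal G$ lie in the group
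\[\{g\in\SL_2(\Z_3[[U]]): g(0)=1,\ \ Y_3\,g(U)\,Y_3\equiv g(-U)\pmod3\},\]
whose leading coefficients lie in $\fk$ in odd degree and in $\fk'$ in even degree. Hence $\mathcal G$ equals this group. Define $\E_0^\pm$ like $\E^\pm$, using $\eta_0$ in place of $\eta$. We conclude that $\Gamma_\E$ consists of the matrices
\[\gamma=x_0+\eta_0(xY_1+yY_2+zY_3),\qquad x,y\in\E_0^+,\quad z\in\E_0^-,\]
where $x_0=(1+\eta_0^2(x^2-y^2+z^2))^{1/2}\equiv1\pmod{\eta_0}$.

This is \eqref{eq:three} with $\eta_0$ in place of $\eta$. Writing the image of $\Frob_{q_0}$ as $\gamma\diag(1,q_0)$ gives
\[\eta=(1+q_0)(1-x_0)+(q_0-1)\eta_0x.\]
Since $3\mid1+q_0$, the unit $\eta/\eta_0$ lies in $\E_0^+$. So $\eta^2$ generates the maximal ideal of $\E_0^+/3\E$, and hence generates this ring. It follows that $\E^\pm=\E_0^\pm$ and $\eta\E^\pm=\eta_0\E_0^\pm$.

Finally, $H_\E^+$ is abelian modulo $\eta\m$, and $\Gamma_\E/K_\E\simeq\F_3^2$. So the right side of \eqref{eq:KE} lies in $K_\E$. It has index at most $9$ in $\Gamma_\E$, because each $u_d$ is conjugate in $H_\E^+$ to $u_1$ or $u_{-1}$. This proves \eqref{eq:KE}.
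\end{proof}

\subsection{Conclusion for odd $\ell$}
The preceding propositions show that $H\subset\HH_\ell$. If $\ell\ge5$, they give $\Gamma_A=\SL_2(A)$, which is perfect, and $\Gamma_\E=\SL_2(\E,\eta\E)$, which is pro-$\ell$. By Goursat's lemma $\Gamma=\Gamma_A\times\Gamma_\E$. Since $\det H=\Z_\ell^\times$, we get $H=\HH_\ell$.

Let $\ell=3$. We claim that
\begin{equation}\label{eq:kernel}
\SL_2(B,\fr)\times K_\E\subset\Gamma.
\end{equation}
We may assume that $A$ and $\E$ are nonzero. Then $H^+$ is the fiber product of $H_A^+$ and $H_\E^+$ over a common quotient $Q$, which is pro-$3$. Let $P$ be the kernel of
\[H_A^+\longrightarrow\Z_3^\times\times\prod_{k_\n=\F_3}\SL_2(\F_3)^{\rm ab},\]
where the first map is the determinant. Each chief factor of $\Gamma_A$ inside $P$ is nonabelian, a $2$-group, or some $\fsl_2(k_\n)$. None has order $3$, so $P$ maps trivially to $Q$. Thus $\SL_2(B,\fr)$ maps trivially to $Q$, the group $Q$ is abelian, and the image of $\Gamma$ in $Q$ is killed by $3$. By \eqref{eq:KE}, $K_\E$ also maps trivially to $Q$. This proves \eqref{eq:kernel}.

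Given $g\in\HH_3$, choose $g'\in H$ with the same determinant and the same reduction modulo $\rad(\T_3)I$. By Propositions \ref{prop:descent} and \ref{prop:eis}, the element $g(g')^{-1}$ lies in $\SL_2(B,\fr)\times K_\E$. Hence $g\in H$.

\subsection{The prime $2$}
Two newforms of weight two and squarefree level whose eigenvalues $a_q$ have equal squares for almost all $q$ are equal \cite{Ramakrishnan}. So $R$ separates the characters of $\T_2\otimes\Q$, and has finite index in $\T_2$. By Chebotarev's theorem, $R$ is generated by the elements $\tr(g)^2/\det g$ for $g\in H$. The following proposition shows that $H=\HH_2$, which completes the proof of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:two}
For $\ell=2$, the group $\Gamma$ contains $\SL_2(\T_2,2^6I^8\ff)$. Conversely, if $\Gamma$ contains $\SL_2(\T_2,\fc)$, then $8I^2\fc\subset\ff$.
\end{proposition}
\begin{proof}
Let $\fL\subset\fsl_2(\T_2)$ be the $\Z_2$-span of the $H$-conjugates of $N$. Let $S$ and $\Delta$ be the $\Z_2$-spans of the elements $\tr(X_1X_2)$ and $\tr(X_1X_2X_3)$ respectively, with $X_i\in\fL$. By conjugation invariance, $S=\tr(N'\fL)$ for every conjugate $N'$ of $N$. Since $N'XN'=\tr(N'X)N'$, we have
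\begin{equation}\label{eq:conj}
(1\pm N')X(1\mp N')=X\pm[N',X]-\tr(N'X)N'.
\end{equation}
For $X\in\fL$, both of these elements lie in $\fL$. Their difference and sum give
\[2[\fL,\fL]\subset\fL,\qquad 2S\fL\subset\fL.\]

The form $\tr(X_1X_2X_3)$ on $\fsl_2(\T_2)$ is alternating, and is the determinant with respect to a standard basis. Hence $4\tr(X_1X_2X_3)=\tr(2[X_1,X_2]X_3)$. So $4\Delta\subset S$, and $8\Delta\fL\subset\fL$.

Now let $g\in H$ and put $X_i'=gX_ig^{-1}$. The adjoint action of $g$ has trace $\tr(g)^2/\det g-1$, so
\[\left(\frac{\tr(g)^2}{\det g}-1\right)\tr(X_1X_2X_3)=\tr(X_1'X_2X_3)+\tr(X_1X_2'X_3)+\tr(X_1X_2X_3').\]
Therefore $\Delta$ is an $R$-module, and $8\ff\Delta\fL\subset\fL$.

For $N'=gNg^{-1}$ we have
\begin{equation}\label{eq:NN}
\tr(NN')=-\tr(Ng)^2/\det g.
\end{equation}
If $N''=(1+N)N'(1-N)$, then \eqref{eq:conj} gives $\tr(NN'N'')=\tr(NN')^2$. Thus $\tr(Ng)^4\in\Delta$. As $I$ is locally principal, Lemma \ref{lem:tau}(b) and its proof give $\T_2\Delta\supset I^4\T_2$. Cramer's rule gives $\T_2\fL\supset\Delta\,\fsl_2(\T_2)$. Since $\ff$ is an ideal of $\T_2$, we obtain
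\[\fL\supset8\ff(\T_2\Delta)(\T_2\fL)\supset8I^8\ff\,\fsl_2(\T_2).\]

The Lie lattice $8\fL$ is powerful, meaning that $[8\fL,8\fL]\subset4\cdot8\fL$. By \cite[Thm.\ 9.8]{DDMS}, $\exp(8\fL)$ is a group, topologically generated by the exponentials of any basis. We can choose a basis of elements $8N'$ with $N'$ conjugate to $N$, and $\exp(8N')=(1+N')^8\in\Gamma$. Hence
\[\Gamma\supset\exp(8\fL)\supset\exp\bigl(2^6I^8\ff\,\fsl_2(\T_2)\bigr)=\SL_2(\T_2,2^6I^8\ff).\]

For the converse, let $x\in\fc$. The elements $(1+N)(1\pm xN')$ of $\Gamma$ have traces $2\pm x\tr(NN')$. The difference of the squares of these traces is $8x\tr(NN')$, and it lies in $R$. By \eqref{eq:NN}, the ideal generated by the $\tr(NN')$ contains $I^2$. So $R$ contains the ideal $8I^2\fc$.
\end{proof}

\section{Computing the distribution}

In this section we prove Theorems \ref{thm:explicit}, \ref{thm:rank} and \ref{thm:range}. For a maximal ideal $\m$ of $\T_\ell$, put $\lambda=\#(\T_\ell/\m)$. Let $c_\m=1$ if $\m$ is Eisenstein, and $c_\m=(1-\lambda^{-2})^{-1}$ otherwise. We write $\vol$ for additive Haar probability measure.

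\begin{proposition}\label{prop:local}
Let $\ell\ge5$, and let $g$ be a random element of $\HH_\ell$ with given determinant $1+\delta$. The components $\xi(g)_\m$ are independent. For a proper ideal $\fa\subset\T_\m$ of finite index, the probability that $\xi(g)_\m\in\fa$ is
\[c_\m\vol\{(x,y,z)\in\T_\m^3:\ \delta x-\eta(x^2+yz)\in\fa\}.\]
\end{proposition}
\begin{proof}
The fibers of the determinant on $\HH_\ell$ are products over $\m$, which gives independence.

Suppose that $\m$ is not Eisenstein, so that $\eta=1$. Modulo $\fa$ there are $(1-\lambda^{-2})\#(\T_\m/\fa)^3$ matrices of determinant $1+\delta$. Those with $\det(g-1)=0$ are the matrices $1+\mat xyz{\delta-x}$ with $x(\delta-x)=yz$.

If $\m$ is Eisenstein, then $g=\mat{1+\eta x}{\eta y}{\eta z}{*}$ with $(x,y,z)$ uniformly distributed. A direct calculation gives $(1+\eta x)\xi(g)=\delta x-\eta(x^2+yz)$.
\end{proof}

If $\fa$ is principal, then $\xi(g)_\m$ generates $\fa$ exactly when it lies in $\fa\setminus\m\fa$. So integrating over the determinant expresses every probability in Theorem \ref{thm:main}, for $\ell\ge5$, as a finite count.

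\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Here $\delta$ is a unit. Let $\Phi=\delta x-\eta(x^2+yz)$. If $\m$ is Eisenstein, then $\partial\Phi/\partial x$ is everywhere a unit and $\Phi\equiv\delta x\pmod\m$. So $\Phi$ is uniformly distributed in $\E$. It generates a given principal ideal $\fa$ with probability $(1-\ell^{-1})/\#(\E/\fa)$.

Otherwise, $\Phi=0$ is a smooth quadric modulo $\m$, with $\lambda^2+\lambda$ points. By Hensel's lemma, $\xi(g)_\m$ lies in a proper ideal $\fa$ with probability
\[\frac{1+\lambda^{-1}}{1-\lambda^{-2}}\cdot\frac1{\#(\T_\m/\fa)}=\frac\lambda{\lambda-1}\cdot\frac1{\#(\T_\m/\fa)}.\]
It is therefore a unit with probability $1-1/(\lambda-1)$, and it generates a given proper principal ideal $\fa$ with probability $1/\#(\T_\m/\fa)$. None of these numbers depends on $\delta$, so we may multiply over $\m$.
\end{proof}

\begin{remark}
Suppose that $\m$ is not Eisenstein and that $\T_\m$ is a discrete valuation ring, possibly ramified. Let $f(k,r)$ be the volume in Proposition \ref{prop:local} for $\fa=\m^k$ and $v(\delta)=r$. Separating the singular point modulo $\m$ from the smooth ones gives
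\[f(k,r)=\lambda^{-k}(1-\lambda^{-2})+\lambda^{-3}f(k-2,r-1)\qquad(k,r\ge1),\]
where $f(k,r)=1$ for $k\le0$. Hence, for $k\ge1$,
\[\lambda^kf(k,r)=\begin{cases}1+\lambda^{-1}-\lambda^{-1-\lfloor k/2\rfloor}&\text{if }k\le2r,\\ 1+\lambda^{-1}&\text{if }k>2r.\end{cases}\]
This covers the primes $q\equiv1\pmod\ell$ left out of \cite[Thm.\ 2]{MS}. Over $\Z_\ell$ the count is known from the statistics of elliptic curves \cite{CH}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Let $Y\subset X_p$ be the set of fixed points of $T_p$. These are the curves defined over $\F_p$, and $\#Y=h/2$ \cite[\S\S1--2]{Gross}. Let $Z$ and $Z'$ be the kernel and image of $1+T_p$ on $\F_2[X_p]$. They are Hecke stable, and $Z/Z'=\F_2[Y]$.

Let $E\in Y$, with Frobenius endomorphism $\pi$ over $\F_p$. Since $\pi^2=-p$, it acts as an involution on the subgroups $C$ of order $q$. Moreover $E/\pi C\simeq(E/C)^{(p)}$. The pairs $C\ne\pi C$ thus contribute elements of $Z'$ to $T_qE$, so
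\begin{equation}\label{eq:fixed}
T_qE=\sum_{\pi C=C}E/C\qquad\text{in }Z/Z'.
\end{equation}
If $q$ is odd and inert, this sum is empty and $q+1$ is even. So $L_qZ\subset Z'$, and the kernel of $L_q$ on $\F_2[X_p]$ has dimension at least $h/2$. The cokernel has the same dimension, and is isomorphic to $\F_2\oplus J_{p,q}/2J_{p,q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
If $\ell\ge5$ and $\ell\nmid n$, then \eqref{eq:MS} is Theorem \ref{thm:main}. For the other cases, note that the right side of \eqref{eq:MS} has total mass $1$. So if \eqref{eq:MS} holds for each $G$, it holds for every set of isomorphism classes. We also use the count over $\F_\lambda$ from Proposition \ref{prop:local}, which is valid in any characteristic. Among matrices of determinant $D$, the proportion with eigenvalue $1$ is $1/(\lambda-1)$ if $D\ne1$, and $\lambda/(\lambda^2-1)$ if $D=1$.

\smallskip
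\emph{The case $\ell\mid n$.} By \ref{F3}, the Eisenstein component of $J_{p,q}[\ell^\infty]$ vanishes with probability $(\ell-2)/\ell$ if $\ell$ is odd, and $1/4$ if $\ell=2$. The value predicted by \eqref{eq:MS} has denominator prime to $\ell$. So \eqref{eq:MS} fails.

\smallskip
\emph{The case $\ell=3\nmid n$.} Suppose that the events $L_q\in\m$, for $\m\mid3$, have the joint distribution predicted by \eqref{eq:MS}. This is true if \eqref{eq:MS} holds, and also if (b) holds. We show that $H=\GG_3$, which implies both.

By Proposition \ref{prop:descent}, $L_q$ is congruent modulo $3$ to an element of $B$ or of $\theta B$. Thus two maximal ideals $\m$ over the same $\n\subset B$ would give the same event, contrary to the prediction. So there is just one $\m$ over each $\n$.

The predicted probability that $L_q\in\m$ is less than $1/(\lambda-1)$. Suppose that $\Gamma_\n\simeq\SL_2(\F_5)$. This subgroup is its own normalizer in $\SL_2(\F_9)$, so $\bar\rho_\m$ has image of order $240$. The image contains $21$ unipotent elements. It also contains at least $12$ conjugates of complex conjugation, whose centralizer in $\Gamma_\n$ is cyclic and so has order at most $10$. The true probability is then at least $33/240>1/8\ge1/(\lambda-1)$, a contradiction. Hence $\Gamma_\n=\SL_2(k_\n)$.

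Put $\lambda_0=\#k_\n$. If $\lambda_0<\lambda$, then $\lambda\ge\lambda_0^2$, and the primes $q\equiv1\pmod3$ alone contribute $\lambda_0/(2\lambda_0^2-2)>1/(\lambda-1)$. So $B/\fr=A/\rad A$. We can therefore rescale $\theta$ to be $1$ modulo $\rad A$. Since $\theta^2\in B$, Hensel's lemma gives $\theta\in B$, and $A=B$.

Suppose finally that two maximal ideals have residue field $\F_3$. For each, the quotient $S_3$ of $\GL_2(\F_3)$ cuts out a field $\Q(\mu_3,\sqrt[3]{3^ap^b})$. Here $3\mid a$, by Lemma \ref{lem:kummer} in the ordinary case and by tameness otherwise. So both fields are $\Q(\mu_3,\sqrt[3]p)$. The two quotients $S_4$ are distinct by Proposition \ref{prop:residual}, so the joint image is the fiber product over $S_3$. The proportion of matrices with eigenvalue $1$ is $1/8$ over the identity of $S_3$, and $1/2$ over each other element. Both events therefore occur with probability
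\[\tfrac16\cdot\tfrac1{64}+\tfrac56\cdot\tfrac14=\tfrac{27}{128},\]
whereas the prediction is $\frac12(\frac9{64}+\frac14)=\frac{25}{128}$. So there is at most one such ideal. Propositions \ref{prop:residual} and \ref{prop:lift} now give $\Gamma=\SL_2(\T_3)$, and hence $H=\GG_3$.

\smallskip
\emph{The case $\ell=2\nmid n$.} Suppose that \eqref{eq:MS} holds. Then $J_{p,q}[2^\infty]$ is a cyclic $\T_2$-module with probability $1$. Each $\m\mid2$ contains $L_q$ for a positive proportion of $q$, so $M_2$ is cyclic. Hence $M_2\simeq\T_2$ and $J_{p,q}[2^\infty]\simeq\T_2/L_q\T_2$.

Keep the notation of the previous proof. The degree zero part of $Z/Z'$ is a subquotient of $M/2M$. Let $\fb\subset\T_2$ be its annihilator. It contains $2$, and it contains $L_q$ for every odd inert $q$. By \eqref{eq:MS}, at least half of the elements of $\SL_2(\T_2/\fb)$ must have trace zero.

We claim that $\dim_{\F_2}\T_2/\fb\ge2$. The number $\#Y=h/2$ has the same parity as $n$, and $h>2$ for $p>37$ \cite{Stark}. So $\#Y\ge3$. A curve $E\in Y$ has $p+1\equiv2\pmod4$ rational points, and hence exactly one rational subgroup of order $2$. By \eqref{eq:fixed} and duality of isogenies, $T_2$ acts on $\F_2[Y]$ through an involution of $Y$. A fixed point has an endomorphism of degree $2$, so its $j$-invariant is $1728$, $8000$ or $-3375$. The first of these is ordinary, so there are at most two fixed points. Thus $T_2$ is not a scalar on the degree zero part, which proves the claim.

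It follows that $\T_2/\fb$ has a quotient isomorphic to $\F_2\times\F_2$, to $\F_2[\varepsilon]/(\varepsilon^2)$, or to $\F_\lambda$ with $\lambda\ge4$. The proportions of trace zero elements in $\SL_2$ of these rings are $4/9$, $5/12$ and $\lambda/(\lambda^2-1)$. All are less than $1/2$, a contradiction.
\end{proof}

\section{Examples}
We return to the two examples of \cite[\S6]{MS}, using the Hecke algebras computed there, and consider primes $\ell$ that were excluded.

\subsection{Case $p=37$}
Here $n=3$ and $\T=\{(a,b)\in\Z^2:a\equiv b\pmod2\}$. For $\ell=3$ we have $A=\E=\Z_3$ and $H_A=\GL_2(\Z_3)$. The Eisenstein component vanishes exactly when $q\equiv2\pmod3$ and $q$ is not a cube modulo $37$. Since $\GL_2(\F_3)$ has no quotient of order $3$, the second condition is independent of the other component. Thus
\[\PP(3\nmid\#J_{37,q})=\tfrac12\cdot\tfrac23\cdot\tfrac12=\tfrac16,\]
whereas \eqref{eq:MS} would give $41/128$.

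For $\ell=2$, the element $T_5^2=(4,0)$ shows that $2\in\ff$. So the distribution of $J_{37,q}[2^\infty]$ is determined by $\rho_2$ modulo $2^7$.

\subsection{Case $p=61$}
Here $n=5$, and $\T$ has index two in $\Z\times\mathcal O_K$, where $K$ is the cubic field of discriminant $148$. For $\ell=5$ we have $\E=\Z_5$, and $A$ has residue fields $\F_5$ and $\F_{25}$. The Eisenstein component is nonzero whenever $q\equiv1\pmod5$, so Theorem \ref{thm:explicit} gives
\[\PP(5\nmid\#J_{61,q})=\tfrac34\cdot\tfrac45\cdot\tfrac34\cdot\tfrac{23}{24}=\tfrac{69}{160}.\]

For $\ell=37$, one factor of $\T_\ell$ is a ramified quadratic extension of $\Z_{37}$. Among the primes $q\not\equiv1\pmod{37}$, and for each $k\ge1$, the corresponding component of $J_{61,q}$ is $\Z/37^{\lceil k/2\rceil}\times\Z/37^{\lfloor k/2\rfloor}$ with probability $37^{-k}$.

Finally, $\Q(\sqrt{-61})$ has class number $6$. By Theorem \ref{thm:rank}, $J_{61,q}$ is never cyclic when $q$ is inert in this field.

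\end{document}
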